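\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsfonts,mathrsfs}
\newcommand{\db}{\bar\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\st}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Arbitrary eigenvalues of the Landau Hamiltonian with a smooth periodic electric potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent{\footnotesize
Fix a homogeneous magnetic field $B>0$ and a lattice with flux $\eta$ per cell. We show that if $\eta>2$, then every real number is an eigenvalue of the Landau Hamiltonian $\widehat H_B+V$ for some nonconstant smooth periodic potential $V$ with zero mean value. For rational flux the threshold is sharp: if $\eta=P/Q\le 2$, then all such eigenvalues lie in $3B+(2B/P){\mathbb Z}_+$. Eigenvalues other than Landau levels occur if and only if $1/\eta$ is not an integer.}
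\end{abstract}

\noindent MSC 35P05, 35J10, 81Q10

\section*{Introduction}

This paper is about the point spectrum of the operator
\[
\widehat H_B+V=\Bigl(-i\frac{\partial}{\partial x_1}\Bigr)^2+\Bigl(-i\frac{\partial}{\partial x_2}-Bx_1\Bigr)^2+V \tag{0.1}
\]
in $L^2(\R^2)$, where $B>0$ and $V$ is real and periodic. For $V=0$ the spectrum is the set of Landau levels $(2m+1)B$, $m\in{\mathbb Z}_+=\{0,1,\dots\}$. Danilov [1] showed that each level with $m\ge1$ remains an eigenvalue for certain nonconstant smooth periodic potentials with zero mean value. We ask which real numbers can be eigenvalues when the field and the period lattice are both prescribed. The answer changes at two flux quanta per cell.

\medskip
{\bf 0.1. Notation.} Throughout, $\Lambda\subset\R^2$ is a lattice with basis $E^1,E^2$ and cell $K$ of area $v(K)$, and $\eta=Bv(K)/2\pi$ is the flux. We write $C^\infty_\Lambda$ for the real smooth $\Lambda$-periodic functions, and $V_0$ for the mean value of $V$. Put
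\[
\Sigma(B,\Lambda)=\{\lambda:\ \lambda\text{ is an eigenvalue of (0.1) for some }V\in C^\infty_\Lambda\setminus\{0\}\text{ with }V_0=0\}.
\]
We identify $x$ with $z=x_1+ix_2$ and use $\partial=\partial/\partial z$, $\db=\partial/\partial\bar z$ and $\jp z=(1+|z|^2)^{1/2}$. Inner products are linear in the second argument. A sequence $(\alpha_y)$ is called \emph{Hermitian} if $\alpha_{-y}=\overline{\alpha_y}$.

\medskip
{\bf 0.2. Earlier results.} For rational flux, the spectrum of (0.1) is absolutely continuous for a generic continuous periodic potential (Klopp [2]). It is also absolutely continuous for nonconstant trigonometric polynomials when $1/\eta\in{\mathbb N}$ [3]. Klopp and Raikov [4] showed, without a periodicity assumption, that bounded perturbations of fixed sign destroy the Landau levels as eigenvalues, while those of variable sign need not. The results closest to ours are the following two theorems of Danilov.

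\st{Theorem 1 \rm(see [1, Theorem 1]).}{If $1/\eta\in{\mathbb N}$ and $V\in L^2_{\rm loc}$ is periodic and nonconstant, then every eigenvalue of {\rm(0.1)} has the form $V_0+(2m+1)B$ with $m\ge1$.}

\st{Theorem 2 \rm(see [1, Theorems 4--8]).}{For each $m\ge1$ there are nonconstant smooth periodic potentials $V=V(x_2)$ with $V_0=0$ for which $(2m+1)B$ is an eigenvalue of {\rm(0.1)}.}

These potentials come from a Toda type system, which says that a chain of Laplace transformations terminates. Such chains were used earlier by Novikov and Veselov [5] to produce infinitely degenerate levels in periodic magnetic fields. In the examples of [1] the eigenvalue is always a Landau level other than the lowest one, and the period is tied to $B$. In a different direction, Fefferman, Shapiro and Weinstein [6] eliminated tunneling in magnetic double wells and suggested this as a route to nearly flat bands.

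\medskip
{\bf 0.3. The main theorem and its sharpness.} Our main result imposes no condition on the eigenvalue, on the shape of the lattice, or on the arithmetic of the flux.

\st{Theorem 3.}{If $\eta>2$, then $\Sigma(B,\Lambda)=\R$. More precisely, for every $\lambda\in\R$ there is a nonconstant $V\in C^\infty_\Lambda$ with $V_0=0$ such that $\lambda$ is an eigenvalue of {\rm(0.1)} of infinite multiplicity, with an eigenfunction that is $O(e^{-B|x|^2/4+C|x|})$.}

The condition $\eta>2$ cannot be weakened. The next theorem shows this and extends the smooth case of Theorem 1, which is the case $P=1$.

\st{Theorem 4.}{Let $\eta=P/Q\le2$, where $P,Q\in{\mathbb N}$ are coprime. Then $\Sigma(B,\Lambda)\subset 3B+(2B/P){\mathbb Z}_+$.}

Below the threshold there are still examples on every lattice.

\st{Theorem 5.}{For all $B$ and $\Lambda$ and every integer $N>\eta$, we have $3B+2BN/\eta\in\Sigma(B,\Lambda)$.}

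If $1/\eta\notin{\mathbb N}$, then $N/\eta$ cannot be an integer for two consecutive values of $N$. Together the three theorems therefore give the following.

\st{Corollary.}{{\rm(a)} For rational $\eta$, the set $\Sigma(B,\Lambda)$ equals $\R$ if $\eta>2$, and is an infinite discrete subset of $[3B,\infty)$ if $\eta\le2$. {\rm(b)} For any $\eta>0$, the set $\Sigma(B,\Lambda)$ consists only of Landau levels if and only if $1/\eta\in{\mathbb N}$.}

For irrational $\eta<2$ we prove only Theorem 5. We do not know whether $\Sigma(B,\Lambda)$ is discrete in that case.

\medskip
{\bf 0.4. The method.} Theorem 3 does not use Laplace chains. We construct one Gaussian eigenfunction together with the potential, by a contraction argument. To first order, the potential must not couple a given Gaussian to its own Landau level. For $\eta>2$ there are infinitely many such potentials (Lemma 1). This is a form of Perelomov's identity [7], which also underlies the flat band of the Kapit--Mueller lattice model [8]. The linearized problem is solved by the duality theory of Gabor systems [9,10]. To reach every $\lambda$, we take potentials of the form $\Delta e^{\phi}/e^{\phi}$, with $\phi$ small in a norm that does not control $\int_K|\nabla\phi|^2$. Our weights are in the spirit of those of Haberman and Tataru [11]. Theorem 4 uses Thomas's complex quasimomenta [12] and the Diophantine relation of Dana, Avron and Zak [13]. Theorem 5 uses the one-step Laplace chain of [1,5], modified so that the potential has zeros.

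Section 1 contains auxiliary results, and Section 2 treats the linearized equation. Theorems 3, 4 and 5 are proved in Sections 3, 4 and 5.

\section{Some auxiliary results}

After a dilation and a gauge transformation we may assume that $B=2$ and that $\widehat H_B+V-\lambda=2BL$, where
\[
L=A^*A+W,\qquad A=\db+\tfrac z2,\quad A^*=-\partial+\tfrac{\bar z}2,\qquad W=\frac{V+B-\lambda}{2B}.
\]
Then $v(K)=\pi\eta$. So we look for $W\in C^\infty_\Lambda$ with $\ker L\ne0$, and the eigenvalue is recovered from
\[
\lambda=V_0+B-2BW_0. \tag{1.1}
\]

Let $e_y(z)=e^{z\bar y-\bar zy}$, so that $\partial e_y=\bar ye_y$ and $\db e_y=-ye_y$. Put $\Gamma=\eta^{-1}\Lambda$ and $\Lambda_2=\frac12\Lambda$. A $\Lambda$-periodic distribution has a Fourier series $w=\sum_{y\in\Gamma}w_ye_y$. The magnetic translations $T_\gamma\Phi=e_{\gamma/2}\Phi(\cdot-\gamma)$, $\gamma\in\Lambda$, commute with $L$. They tend weakly to zero as $\gamma\to\infty$, so every eigenvalue has infinite multiplicity. With $D=\bar z-\partial$ we have
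\[
L(e^{-|z|^2/2}\varphi)=e^{-|z|^2/2}(D\db+W)\varphi,\qquad [\db,D]=1. \tag{1.2}
\]

Let $\Op(p)$ be the pseudodifferential operator with $\Op(p)e_\xi=p(\cdot,\xi)e_\xi$, and set
\[
\Pi=\Op\bigl(2e^{-|z-\xi|^2}\bigr),\qquad G=\Op\Bigl(\frac{1-e^{-|z-\xi|^2}}{\bar z-\bar\xi}\Bigr),\qquad {\sf E}=e^{\partial\db}=\Op\bigl(e^{-|\xi|^2}\bigr).
\]
These operators act on tempered distributions. Put $\tau_yF=e_yF(\cdot-y)$ and $k_y=\tau_ye^{-|z|^2}$. Direct computation gives
\[
DG=1-\Pi,\quad \Pi D=0,\quad {\sf E}D=\bar z\,{\sf E},\quad \Pi e_y=2k_y,\quad \Pi F(y)=\tfrac2\pi(k_y,F). \tag{1.3}
\]
Thus $\Pi$ is the symmetric projection onto the space $\mathcal F$ of tempered distributions of the form $e^{-|z|^2}\times(\text{entire function})$. The $\tau_y$ act on $\mathcal F$, and $\tau_y^*=\tau_{-y}$.

Let $\sigma$ be the Weierstrass sigma function of $\Lambda$, multiplied by the factor $e^{cz^2}$ for which
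\[
\sigma(z+\gamma)=\pm\sigma(z)e^{(\bar\gamma z+|\gamma|^2/2)/\eta},\qquad \gamma\in\Lambda.
\]
Then $\Theta=|\sigma|^2e^{-|z|^2/\eta}$ belongs to $C^\infty_\Lambda$ and vanishes exactly on $\Lambda$.

\st{Lemma 1.}{We have $|\Theta_y|=\Theta_0e^{-\eta|y|^2/2}$. Let $\eta>2$. For a real trigonometric polynomial $p$, the function $p^\sharp=\sum_ye^{|y|^2}(\Theta p)_ye_y$ belongs to $C^\infty_\Lambda$, and $\Pi p^\sharp=0$. If $Z=-Z\subset\Gamma$ is finite, then every Hermitian sequence on $Z$ equals $(p^\sharp_y)_{y\in Z}$ for exactly one real $p$ with frequencies in $Z$.}

\pf The function $\Theta$ is the restriction to $z'=\bar z$ of the entire function $\Theta(z,z')=\sigma(z)\overline{\sigma(\overline{z'})}e^{-zz'/\eta}$. The function $z\mapsto\Theta(z+\zeta,\bar z)$ is periodic, and its mean value does not depend on $\zeta$. For $\zeta=\eta y\in\Lambda$ it equals $\pm e^{\eta|y|^2/2}e_y\Theta$. This gives the first claim, and hence the smoothness of $p^\sharp$.

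Next, $\Pi p^\sharp=2e^{-|z|^2}\sum(\Theta p)_ye^{2z\bar y}$. The last sum is the value at $(2z,0)$ of the entire extension of $\Theta p$, which is zero because $\sigma(0)=0$. Finally, the matrix $(\Theta_{y-y'})_{y,y'\in Z}$ is positive definite, since $\Theta>0$ almost everywhere. This gives a unique complex $p$, which is real by uniqueness. \eop

From here to the end of Section 3 we assume $\eta>2$. Put $g=(\pi z)^{-1}\sigma(2z)e^{-|z|^2}\in\mathcal F$. Since $|g|\le Ce^{-(1-2/\eta)|z|^2}$, this is a Schwartz function. By (1.3),
\[
(k_{b'},\tau_bg)=\delta_{bb'},\qquad b,b'\in\Lambda_2. \tag{1.4}
\]

\st{Lemma 2.}{Let $h\in\mathcal F$, and suppose that $((k_b,h))_{b\in\Lambda_2}$ is Hermitian. Put
\[
h'=\sum_{b\in\Lambda_2}(k_b,h)\tau_bg,\qquad w(h)=\eta^{-1}\operatorname{Re}\sum_{y\in\Gamma}(\tau_yg,\,2h-h')\,e_y .
\]
Then $\Pi w(h)=h$.}

\pf We use the fundamental identity of Gabor analysis ([9], [10, Chapter 7]), which is a form of Poisson summation. For Schwartz functions $h_1,h_2,h_3\in\mathcal F$ it reads
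\[
\sum_{b\in\Lambda_2}(\tau_bh_1,h_3)\,\tau_bh_2=\frac2\eta\sum_{y\in\Gamma}(\tau_yh_1,h_2)\,\tau_yh_3 .
\]
By continuity, one of $h_1,h_2$ may be tempered. For $f\in\mathcal F$ let $\hat w=\eta^{-1}\sum(\tau_yg,f)e_y$. Its complex conjugate is $\eta^{-1}\sum(\tau_yf,g)e_y$. Apply the identity to $(g,f,k_0)$ and to $(f,g,k_0)$. We obtain $\Pi\hat w=f$ and $\Pi\overline{\hat w}=\sum_b\overline{(k_{-b},f)}\,\tau_bg$. Now take $f=2h-h'$. By (1.4), $(k_b,f)=(k_b,h)$, so $\Pi\overline{\hat w}=h'$. Hence $\Pi\operatorname{Re}\hat w=h$. \eop

\section{Function spaces and the linearized equation}

Fix $m\in{\mathbb Z}_+$ and put $L_m=D\db-m$. Constants may depend on $m$, on $\Lambda$ and on the index $k\ge0$ used below.

\medskip
{\bf 2.1. The spaces.} A \emph{weight} is a function $\omega>0$ on $\C^2$ with
\[
\omega(z+z',\xi+\xi')\le C\jp{z'}^N\jp{\xi'}^N\omega(z,\xi).
\]
In every family of weights below, $C$ and $N$ are uniform. We write $p=\mathcal O(\omega)$ if $p$ and each of its derivatives are bounded by a multiple of $\omega$, uniformly in any parameters. If a function has compact spectrum and is $O(\jp z^j)$, then it is $\mathcal O(\jp z^j)$.

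Choose $\chi\in C_c^\infty$, equal to $1$ near $0$, with $\chi\ge0$ and $\sum_{n\in\Gamma}\chi(\xi-n)=1$. Let $\Box_n=\Op(\chi(\xi-n))$ and
\[
\|F\|_\omega=\sum_{n\in\Gamma}\sup_z\omega(z,n)|\Box_nF(z)|.
\]
This is a weighted modulation space norm, and it has the following standard properties.
\begin{itemize}
\item[(i)] If $p=\mathcal O(\omega_1)$, then $\|\Op(p)F\|_\omega\le C\|F\|_{\omega\omega_1}$.
\item[(ii)] If $y\in\Gamma$, then $\|e_yF\|_{\omega}=\|F\|_{\omega(z,\xi+y)}$.
\item[(iii)] If $y\in\C$ and $f(z)=\mathcal O(\omega_1(z))$, then $\|e_yf\|_\omega\le C\sup_z\omega(z,y)\omega_1(z)$.
\item[(iv)] If $f$ is a Schwartz function, then
\[
|(\tau_bf,F)|\le C_N\sum_n\jp{n-b}^{-N}\sup_z\jp{z-n}^{-N}|\Box_nF(z)|.
\]
\end{itemize}
Property (ii) is immediate, and the others follow by integration by parts. For instance, in (i) one finds that the kernel of $\Box_n\Op(p)$, cut off to frequencies near $n'$, is $O(\omega_1(z,n)\jp{n-n'}^{-N}\jp{z-z'}^{-N})$ for every $N$.

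Let $d(z,\xi)$ be the smaller and $M(z,\xi)$ the larger of $\jp\xi$ and $\jp{z-\xi}$. Note that $\jp z\le 2M$. For $a\in\C$ put
\[
\nu_{a,k}=d^{-1/2}\jp z^{-m-7/8}\jp{z-a}^{-1/3}\jp\xi^k,\qquad \mu_{a,k}=Md\,\nu_{a,k}.
\]
Define Banach spaces $X^k$ and $Y^k$, and norms of sequences on $\Gamma$ or $\Lambda_2$, by
\[
\|u\|_{X^k}=\sup_a\|u\|_{\mu_{a,k}},\qquad \|F\|_{Y^k}=\sup_a\|F\|_{\nu_{a,k}},\qquad [\alpha]_j=\sup_a\sum_y\frac{\jp y^j|\alpha_y|}{\jp{y-a}^{1/3}} .
\]
For a periodic distribution, $[\cdot]_j$ refers to its Fourier coefficients. Matrices that decay rapidly off the diagonal are bounded in each norm $[\cdot]_j$.

By (i), $L_m:X^k\to Y^k$ is bounded. By (iii), every function that is $\mathcal O(\jp z^{m-1/8})$ lies in all the spaces $X^k$. Taking $a=z$, we get
\[
|u(z)|\le C\jp z^{m-1/8}\|u\|_{X^0},\qquad {\sf E}F=\mathcal O\bigl(\jp z^{m+7/8}\|F\|_{Y^0}\bigr). \tag{2.1}
\]
For $u\in X^k$, the first bound also holds for derivatives of order at most $k$. Put $\varrho=-2m-7/8$. By (i) and (iv), for a Schwartz function $f$ and with $b$ running over $\Gamma$ or $\Lambda_2$,
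\[
\bigl[(\tau_bf,\db^mF)\bigr]_{\varrho+k}\le C\|F\|_{Y^k}. \tag{2.2}
\]

\st{Lemma 3.}{Let $\alpha_y\ge0$ for $y\in\Gamma$.

{\rm(a)} If $p_y=\mathcal O(\alpha_yM\jp z^{-1/16})$, then $\|\sum e_y\Op(p_y)u\|_{Y^{k+1/16}}\le C[\alpha]_k\|u\|_{X^k}$.

{\rm(b)} If $f_y=\mathcal O(\alpha_y\jp z^{m+7/8})$, then $\|\sum e_yf_y\|_{Y^k}\le C[\alpha]_k$.}

\pf Write $d=d(z,\xi)$ and $d'=d(z,\xi+y)$. Then
\[
\jp{\xi+y}\le C\jp zd',\qquad dd'\ge c\min(\jp y,\jp{z-y},\jp{z+y}).
\]
We also have
\[
\jp{z-a}^{-1/3}\jp{z\pm y}^{-1/3}\le C\jp{a\pm y}^{-1/3}\bigl(\jp{z-a}^{-1/3}+\jp{z\pm y}^{-1/3}\bigr). \tag{2.3}
\]
Since $\frac12-\frac1{16}>\frac13$, these inequalities give
\begin{multline*}
\nu_{a,k+1/16}(z,\xi+y)\,M(z,\xi)\jp z^{-1/16}\\
\le C\jp y^k\bigl(\jp y^{-1/3}+\jp{y-a}^{-1/3}+\jp{y+a}^{-1/3}\bigr)(\mu_{a,k}+\mu_{y,k}+\mu_{-y,k})(z,\xi).
\end{multline*}
Apply (ii) and (i), and sum over $y$. This proves (a). For (b), properties (iii) and (2.3) show that the $\nu_{a,k}$-norm of $e_yf_y$ is at most $C\alpha_y\jp y^k(\jp y^{-1/3}+\jp{y-a}^{-1/3})$. \eop

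{\bf 2.2. The equation.} Let $\mathcal X^k$ be the real Banach space of triples ${\bf x}=(u,s,\phi)$ of the following kind: $u\in X^k$; the function $s$ has spectrum in $\operatorname{supp}\chi$; the function $\phi$ is real and periodic, with $\phi_0=0$. The norm is
\[
\|{\bf x}\|_k=\|u\|_{X^k}+|s(0)|+\sup\jp z^{1/8}|\db s|+\sup\jp z^{1/16}|\partial s|+[\phi]_{k+9/8}.
\]
To each triple we attach
\[
\tilde\phi=\sum_{y\neq0}\phi_ye^{-|z|^2/|y|^2}e_y,\qquad S=s+\tilde\phi,\qquad \varphi=e^S(\bar z^m+u),
\]
\[
W=-m+\partial\db\phi+\partial\phi\,\db\phi. \tag{2.4}
\]
Put $U_1=D\db S+\partial\db\phi$ and $U_2=\partial\phi\,\db\phi-\partial S\,\db S$. For smooth ${\bf x}$ one computes
\[
e^{-S}(D\db+W)\varphi=\mathcal L{\bf x}+\mathcal B({\bf x}), \tag{2.5}
\]
where
\begin{align*}
\mathcal L{\bf x}&=L_m(u+\bar z^mS)+\bar z^m\partial\db\phi=L_mu+\bar z^mU_1-m\bar z^{m-1}\partial S,\\
\mathcal B({\bf x})&=-\db S\,\partial u-\partial S\,\db u+(U_1+U_2)u+U_2\bar z^m .
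\end{align*}
For general ${\bf x}$, the products are defined by the series in the next proof.

\st{Lemma 4.}{The map $\mathcal L:\mathcal X^k\to Y^k$ is bounded. The map $\mathcal B:\mathcal X^k\to Y^{k+1/16}$ is the sum of a bounded quadratic map and a bounded cubic map.}

\pf Say that $\sum f_ye_y$ has \emph{order} $j$ and \emph{size} $\varepsilon$ if $f_y=\mathcal O(\alpha_y\jp z^j)$ with $[\alpha]_k\le C\varepsilon$. Applying $\partial$, $\db$ or $\partial\db$ to $e^{-|z|^2/|y|^2}e_y$ gives the same derivative of $e_y$ multiplied by a function $r_y$ with
\[
r_y=\mathcal O\bigl(\min(1,|y|/\jp z)\bigr),\qquad 1-r_y=\mathcal O\bigl(\min(1,\jp z/|y|)\bigr).
\]
So $\partial\tilde\phi$ and $\db\tilde\phi$ have order $-1/8$, and $\partial\db(\phi-\tilde\phi)$ has order $7/8$, all with $\alpha_y=|y|^{9/8}|\phi_y|$. It follows that $\partial S$ and $\db S$ have order $-1/16$ and that $U_1$ has order $7/8$, all with size $\|{\bf x}\|_k$.

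In the double series for $\partial\phi\,\db\phi-\partial\tilde\phi\,\db\tilde\phi$, the term with indices $y,y'$ is $e_{y+y'}$ times
\[
\mathcal O\bigl(|y\phi_y|\,|y'\phi_{y'}|\,(|y|^{-1/2}+|y'|^{-1/2})\jp z^{1/2}\bigr).
\]
We have $\sum|y|^{k+1/2}|\phi_y|\le[\phi]_{k+9/8}$ and $[\alpha*\alpha']_k\le C[\alpha]_k\sum\jp y^k|\alpha'_y|$. Hence $U_2$ has order $1/2$ and size $\|{\bf x}\|_k^2$, and the same argument gives the corresponding bilinear bound.

Now Lemma 3(b) gives the claim for $\mathcal L$, and Lemma 3(a) gives the claim for $\mathcal B$. For the last term of $\mathcal B$, write $U_2\bar z^m=(\jp z^{1/8}U_2)(\jp z^{-1/8}\bar z^m)$ and note that the second factor lies in $X^k$. \eop

{\bf 2.3. Solving the linearized equation.} We have $\db^mL_m=D\db^{m+1}$, so $\Pi\db^mL_m=0$. From $\Pi\bar z=\Pi\partial$ we get
\[
\Pi\db^m(\bar z^me_y)=\ell(y)\Pi e_y,\qquad \ell(y)=\sum_{j=0}^m\binom mj\frac{m!}{j!}(-|y|^2)^j .
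\]
Therefore
\[
\Pi\db^m\mathcal L{\bf x}=\Pi w,\qquad\text{where } w_y=-|y|^2\ell(y)\phi_y. \tag{2.6}
\]
Let $Z$ be the finite set of $y\in\Gamma$ with $|y|^2\ell(y)=0$. Every real $w$ whose coefficients vanish on $Z$ arises in (2.6) from a real $\phi$ whose coefficients vanish on $Z$, and $[\phi]_{k+9/8}\le C[w]_{\varrho+k}$.

\st{Lemma 5.}{If $F\in Y^k$ and $\Pi\db^mF=0$, then $F=\mathcal L(u,s,0)$, where $(u,s,0)\in\mathcal X^k$ depends linearly and boundedly on $F$. The solution does not depend on $k$.}

\pf Take a tempered $v_m$ with $\db v_m=G\db^mF$. By (1.3), $D\db v_m=\db^mF$. For $j=m-1,\dots,0$, define $v_j$ by $(m-j)v_j=Dv_{j+1}-\db^jF$. Descending induction with $[\db,D]=1$ gives $\db v_j=v_{j+1}$ and $(D\db+j-m)v_j=\db^jF$. So $v=v_0$ solves $L_mv=F$. By (i),
\[
(1-\Box_0)v=\db^{-m-1}(1-\Box_0)G\db^mF\in X^k. \tag{2.7}
\]

It remains to treat low frequencies. By (1.3), $(\bar z\db-m){\sf E}v={\sf E}F$. Let $p$ be $\bar z^{-m-1}{\sf E}F$ multiplied by a fixed cutoff that vanishes near $0$ and equals $1$ for $|z|\ge1$. By (2.1), $p=\mathcal O(\jp z^{-1/8})$. Put
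\[
s_1(z)=\frac1\pi\int\Bigl(\frac1{z-z'}+\frac1{z'}\Bigr)p(z')\,d^2z',\qquad s=\Box_0s_1 .
\]
Then $\db s_1=p$ and $s_1=O(\jp z^{7/8})$. The singular integral for $\partial s_1$ is $O(\jp z^{-1/8}\log(2+|z|))$. Hence the norm of $s$ is at most $C\|F\|_{Y^0}$. Also $s_1-s=\db^{-1}(1-\Box_0)p=O(\jp z^{-1/8})$.

The function $\bar z^{-m}{\sf E}v-s_1$ is holomorphic for $|z|>1$ and grows at most polynomially. So it equals $q(z)+O(1/z)$ for some polynomial $q$. Replace $v$ by $v-D^mq$. This preserves $L_mv=F$ and (2.7). Since ${\sf E}D^mq=\bar z^mq$, we now have ${\sf E}v-\bar z^ms_1=O(\jp z^{m-1})$.

Put $u=v-\bar z^ms$. The function $\db(\bar z^ms)$ has compact spectrum and is $O(\jp z^{m-1/8})$. Each of $1-\Box_0$ and $1-{\sf E}$ is $\db$ times a smooth Fourier multiplier. So both of them map $\bar z^ms$ to a function that is $\mathcal O(\jp z^{m-1/8})$. With (2.7) this gives $(1-\Box_0)u\in X^k$. It also gives ${\sf E}u=O(\jp z^{m-1/8})$, and hence $\Box_0u=\Op(\chi e^{|\xi|^2}){\sf E}u\in X^k$. Thus $u\in X^k$ and $\mathcal L(u,s,0)=F$.

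Finally, $L_m$ is injective on $X^0$. Indeed, suppose $L_mu=0$. Then $t=\bar z^{-m}{\sf E}u$ is holomorphic off $0$ and tends to zero at infinity. It is bounded near $0$, because $m!\,t=\db^m{\sf E}u$ off $0$. So $t=0$ and $u=0$. Hence $u$ is determined by $F$, and $F\mapsto u$ is linear. It is bounded by the closed graph theorem. \eop

For $b\in\Lambda_2$ put
\[
\beta_b(F)=(k_b,\db^mF)=\int\overline{k_b}\,(z-2b)^mF\,d^2z. \tag{2.8}
\]
Let $Y^k_{\rm H}$ be the real subspace of $Y^k$ on which the sequence $\beta(F)$ is Hermitian.

\st{Lemma 6.}{There is a bounded real-linear map $\mathcal R:Y^k_{\rm H}\to\mathcal X^k$, the same for all $k$, such that $\mathcal L\mathcal RF=F$.}

\pf Let $h=\Pi\db^mF$ and take $w(h)$ from Lemma 2. By (2.2), $[w(h)]_{\varrho+k}\le C\|F\|_{Y^k}$. Using Lemma 1, subtract the function $p^\sharp$ that has the same coefficients as $w(h)$ on $Z$. By (2.6) we obtain $\phi$ with $\Pi\db^m\mathcal L(0,0,\phi)=h$. Now apply Lemma 5 to $F-\mathcal L(0,0,\phi)$. \eop

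The next lemma gives elements of $\ker\mathcal L$ that are bounded in $\mathcal X^0$ while their Dirichlet integrals are unbounded.

\st{Lemma 7.}{There are $j_0\in{\mathbb N}$, distinct points $y_j\in\Gamma$ with $|y_j|\asymp j^4$ $(j\ge j_0)$, and triples ${\bf x}^J=(u^J,s^J,\phi^J)\in\bigcap_k\mathcal X^k$, $J\in{\mathbb N}$, such that
\[
\mathcal L{\bf x}^J=0,\qquad \|{\bf x}^J\|_0\le C,\qquad |\phi^J_{y_j}|\ge c|y_j|^{-9/8}\quad(j_0\le j\le J).
\]
The constants $c,C>0$ do not depend on $J$.}

\pf For $\zeta\in\Gamma$ put $\zeta'=\eta\zeta/(\eta-2)$. By Lemma 1, the moduli of the numbers $e^{|y|^2}(\Theta e_\zeta)_y$ are proportional to $\exp(-(\frac\eta2-1)|y-\zeta'|^2)$. Fix $\zeta\ne0$. Let $w^{(j)}$ be the multiple of $(e_{j^4\zeta}+e_{-j^4\zeta})^\sharp$ for which the two Gaussians, centered at $\pm j^4\zeta'$, have height $1$. Put $w^J=\sum_{j\le J}j^{-4\varrho}w^{(j)}$. Then $\Pi w^J=0$. Since $|j^4-i^4|\ge|j-i|^4$,
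\[
[w^J]_\varrho\le C\sup_a\sum_j\jp{j^4\zeta'-a}^{-1/3}\le C.
\]
Subtract from $w^J$ the function $p^\sharp$ with the same coefficients on $Z$. The coefficients of $p^\sharp$ have a Gaussian bound that is uniform in $J$. Let $y_j$ be a point of $\Gamma$ nearest to $j^4\zeta'$. For $j_0\le j\le J$, the $j$-th Gaussian dominates all other terms at $y_j$. So the coefficient there has modulus at least $c|y_j|^{-\varrho}$. Define $\phi^J$ by (2.6), and obtain $(u^J,s^J)$ by applying Lemma 5 to $-\mathcal L(0,0,\phi^J)$. \eop

We also need a complement of $Y^k_{\rm H}$. For $b\in\Lambda_2$ put
\[
F_b=\Bigl(\db^{-m}(1-\Box_0)+\frac1{m!}D^m\Box_0\Bigr)\tau_bg .
\]
Since $\Pi\db^mD^m=m!\,\Pi$, formula (1.4) gives $\beta_{b'}(F_b)=\delta_{bb'}$. The functions $\Box_0\tau_bg$ tend to zero in the Schwartz space faster than any power of $|b|$. It follows that
\[
\text{the functions }\jp b^m\tau_{-b}F_b\text{ form a bounded set in the Schwartz space.} \tag{2.9}
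\]
By (iii), $\|\sum\alpha_bF_b\|_{Y^k}\le C[\alpha]_{\varrho+k}$. With (2.2), this shows that
\[
\mathcal QF=F-\frac12\sum_b\bigl(\beta_b(F)-\overline{\beta_{-b}(F)}\bigr)F_b
\]
defines a bounded real-linear map $\mathcal Q:Y^k\to Y^k_{\rm H}$.

\section{The proof of Theorem 3}

{\bf 3.1. A fixed point.} Consider the equation
\[
{\bf x}=\varepsilon{\bf x}^J-\mathcal R\mathcal Q\mathcal B({\bf x}). \tag{3.1}
\]
By Lemmas 4, 6 and 7, there is $\varepsilon_0>0$, independent of $J$, such that for $0\le\varepsilon\le\varepsilon_0$ the right side is a contraction on a small ball of $\mathcal X^0$. Its fixed point depends continuously on $\varepsilon$ and satisfies
\[
\|{\bf x}\|_0\le C\varepsilon,\qquad\|{\bf x}-\varepsilon{\bf x}^J\|_0\le C\varepsilon^2, \tag{3.2}
\]
with $C$ independent of $J$. The map $\mathcal R\mathcal Q\mathcal B$ is continuous from $\mathcal X^k$ to $\mathcal X^{k+1/16}$. By induction, ${\bf x}$ lies in every $\mathcal X^k$ and is continuous in $\varepsilon$ in each of these spaces.

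Therefore the function $W$ in (2.4) belongs to $C^\infty_\Lambda$. The function $\Phi=e^{-|z|^2/2}\varphi$ is a Schwartz function and is $O(e^{-|z|^2/2+C|z|})$. By (2.1), $\Phi\neq0$ if $\varepsilon_0$ is small. From (1.2), (2.5) and (3.1),
\[
L\Phi=e^{-|z|^2/2+S}F,\qquad F=(1-\mathcal Q)\mathcal B({\bf x})=\sum_b\alpha_bF_b .
\]
Here $\alpha_b=\beta_b(F)$, $\alpha_{-b}=-\overline{\alpha_b}$ and $[\alpha]_\varrho<\infty$.

\medskip
{\bf 3.2. The remainder vanishes.} The operator $L$ is symmetric and commutes with $T_{2b}$. So the sequence $(T_{2b}\Phi,L\Phi)$, $b\in\Lambda_2$, is Hermitian. Multiply it by the Hermitian sequence $\exp(|b|^2-s(b)-\overline{s(-b)})$. With $f=\bar z^m+u$, we find that
\[
\tilde\beta_b=\int\overline{k_b(z)f(z-2b)}\;\exp\Bigl(S(z)-s(b)+\overline{S(z-2b)-s(-b)}\Bigr)F(z)\,d^2z
\]
is Hermitian. The functions $\tilde\phi$ and $\nabla s$ are bounded by $C\varepsilon$, so the exponent is $O(\varepsilon\jp{z-b})$. Comparing with (2.8), and using (2.1) and (2.9), we get for every $N$
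\[
|\tilde\beta_b-\alpha_b|\le C\varepsilon\jp b^m\int e^{-|z-b|^2/2}|F|\,d^2z\le C_N\varepsilon\sum_{b'}\jp{b-b'}^{-N}|\alpha_{b'}| .
\]
On the other hand, $2\alpha_b=(\alpha_b-\tilde\beta_b)-\overline{(\alpha_{-b}-\tilde\beta_{-b})}$. Hence $[\alpha]_\varrho\le C\varepsilon[\alpha]_\varrho$, with $C$ independent of $J$. After decreasing $\varepsilon_0$ we conclude that $\alpha=0$, that is, $L\Phi=0$.

\medskip
{\bf 3.3. The mean value.} By (2.4), $W_0=-m+\sum_y|y|^2|\phi_y|^2$. For fixed $J$ this is continuous in $\varepsilon$, and it equals $-m$ at $\varepsilon=0$. By (3.2) and Lemma 7,
\[
|\phi_{y_j}|\ge(c\varepsilon-C\varepsilon^2)|y_j|^{-9/8},\qquad j_0\le j\le J.
\]
Fix $\varepsilon_1\in(0,\varepsilon_0]$ with $C\varepsilon_1\le c/2$. At $\varepsilon=\varepsilon_1$ we have
\[
W_0+m\ge c'\sum_{j=j_0}^J|y_j|^{-1/4}\ge c''\sum_{j=j_0}^J\frac1j\longrightarrow\infty\qquad(J\to\infty).
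\]
By the intermediate value theorem, $W_0$ takes every value in $(-m,\infty)$.

Given $\lambda\in\R$, choose $m$ with $(2m+1)B>\lambda$. Then choose $J$ and $\varepsilon$ so that $W_0=(B-\lambda)/2B$, and put $V=2B(W-W_0)$. By (1.1), $\lambda$ is an eigenvalue of (0.1). Finally, (2.4) gives $(W+m)e^\phi=\partial\db e^\phi$, and the right side has zero mean value. Since $W_0+m>0$, the function $W$ cannot be constant. Theorem 3 is proved.

\section{The proof of Theorem 4}

Let $\eta=P/Q$ in lowest terms, let $W\in C^\infty_\Lambda$, and suppose that $L$ has a nonzero kernel in $L^2(\R^2)$.

\medskip
{\bf 4.1. Complex quasimomenta.} The operators $T_{QE^1}$ and $T_{E^2}$ commute. Let $\mathscr H$ be the space of functions invariant under both, with the $L^2$ norm over a cell of the lattice $\Lambda'$ spanned by $QE^1$ and $E^2$. Let $\Gamma'=P^{-1}\Lambda'$. A cell $K'$ of $\Gamma'$ has area $\pi/P$. On $\mathscr H$ consider the Fredholm operators
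\[
L(\kappa,\zeta)=(A^*+\zeta)(A+\kappa)+W=e^{\zeta z-\kappa\bar z}Le^{\kappa\bar z-\zeta z},\qquad(\kappa,\zeta)\in\C^2 .
\]
They have index zero and satisfy
\[
L(\kappa,\zeta)^*=L(\bar\zeta,\bar\kappa),\qquad L(\kappa+y,\zeta+\bar y)=e_yL(\kappa,\zeta)e_{-y}\quad(y\in\Gamma').
\]
The operator $L$ is the direct integral of $L(\kappa,\bar\kappa)$ over $K'$. By analytic Fredholm theory, $r=\min\dim\ker L(\kappa,\zeta)$ is at least $1$, and the minimum is attained off a proper analytic set.

There is an entire function $u:\C^2\to\bigwedge^r\mathscr H$, with a discrete zero set, that spans $\bigwedge^r\ker L(\kappa,\zeta)$ at generic points. To construct it, reduce locally to a holomorphic matrix, apply Cramer's rule, and divide by the greatest common divisor of the coordinates. The local sections can be glued because holomorphic line bundles on $\C^2$ are trivial. The function $u$ is unique up to a nonvanishing entire factor. So the plurisubharmonic function $\psi=\log\|u\|^2$ changes by a pluriharmonic function under the shifts $(y,\bar y)$, $y\in\Gamma'$.

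Put $A_\kappa=A+\kappa$, so that $[A_\kappa,A_\kappa^*]=1$. The kernel $\mathcal N_\kappa$ of $A_\kappa$ has dimension $P$. Let $\pi_\kappa$ be the orthogonal projection onto it, and let $R_\kappa=A_\kappa^*(A_\kappa A_\kappa^*)^{-1}$, a right inverse of $A_\kappa$. For $t\in\C$ put
\[
\kappa'=\kappa+\bar t,\qquad \mathcal T=A_{\kappa'}^*+WR_\kappa,\qquad \mathcal C=\ker\mathcal T^*.
\]
Let $\mathcal M:\mathcal N_\kappa\to\mathcal C$ be multiplication by $W$ followed by orthogonal projection.

\st{Lemma 8.}{There is $\rho_0$ such that the following hold for $|t|>\rho_0$, uniformly in $\kappa$.

{\rm(a)} $\dim\mathcal C=P$ and $\ker L(\kappa',\bar\kappa)=\ker\mathcal M^*$. The projection $\pi_\kappa$ maps $\ker L(\kappa,\bar\kappa+t)$ bijectively onto $\ker\mathcal M$. For $\Phi$ in the former kernel and $f=\pi_\kappa\Phi$,
\[
\Phi=f+R_\kappa A_\kappa\Phi,\qquad A_\kappa\Phi=-t^{-1}Wf+O(|t|^{-2}\|f\|). \tag{4.1}
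\]

{\rm(b)} $\|\mathcal M\|\le C_n|t|^{-n}$ for every $n$.

{\rm(c)} For fixed $\kappa$ there are bijections $\Psi(\tau):\mathcal N_\kappa\to\mathcal C$, holomorphic in $\tau=\bar t$, such that $\|\Psi(\tau)f\|\asymp e^{|t|^2/2}|t|^{-2W_0}\|f\|$.}

\pf From $R_{\kappa'}^*A_{\kappa'}^*=1$ we get $tR_{\kappa'}^*=1-R_{\kappa'}^*A_\kappa^*$. The operators $A_\kappa^*WR_\kappa$ and $(A_\kappa^*)^2W\pi_\kappa$ are uniformly bounded. Hence
\[
R_{\kappa'}^*WR_\kappa=O(|t|^{-1}),\qquad R_{\kappa'}^*W\pi_\kappa=t^{-1}W\pi_\kappa+O(|t|^{-2}). \tag{4.2}
\]
So $R_{\kappa'}^*\mathcal T$ is invertible for large $|t|$, and $\mathcal T$ is injective with closed range of codimension $P$. Now (a) follows from (4.2) and the identity
\[
L(\kappa,\bar\kappa+t)(f+R_\kappa h)=\mathcal Th+Wf,\qquad f\in\mathcal N_\kappa.
\]

Write $\mathcal T=t+\mathcal T_0$. The operator $\mathcal T_0$ preserves smooth functions. Modulo the range of $\mathcal T$ we have $Wf\equiv(-t)^{-n}\mathcal T_0^nWf$. This proves (b).

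For (c), let $J_\tau=e^{-\tau A_\kappa^*}|_{\mathcal N_\kappa}$. This is $e^{|\tau|^2/2}$ times the restriction of the unitary operator $U_\tau=\exp(\bar\tau A_\kappa-\tau A_\kappa^*)$. The operator $U_\tau$ maps $\mathcal N_\kappa$ onto $\mathcal N_{\kappa'}$, and $U_\tau^*WU_\tau=W(\cdot-\tau)$. By (4.2) with $\kappa$ and $\kappa'$ exchanged, there is a unique $\Psi_0:\mathcal N_\kappa\to\mathcal C$ with $\pi_{\kappa'}\Psi_0=J_\tau$, and it satisfies
\[
A_{\kappa'}\Psi_0=\bar\tau^{-1}WJ_\tau+O(|\tau|^{-2}e^{|\tau|^2/2}).
\]
Since $\mathcal T^*$ is holomorphic in $\tau$, we have $\db_\tau\Psi_0=\Psi_0\Omega$ for some operator $\Omega$ on $\mathcal N_\kappa$. Applying $\db_\tau$ to $J_\tau^*\Psi_0=e^{|\tau|^2}$ gives
\[
\Omega=e^{-|\tau|^2}J_\tau^*A_{\kappa'}\Psi_0=\bar\tau^{-1}\pi_\kappa W(\cdot-\tau)\pi_\kappa+O(|\tau|^{-2}).
\]
Let $Z_1$ be the periodic solution, with zero mean value, of $\db_\tau Z_1=\pi_\kappa(W(\cdot-\tau)-W_0)\pi_\kappa$. Then
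\[
\Psi=|\tau|^{-2W_0}\Psi_0(1-\bar\tau^{-1}Z_1)Z_2
\]
is holomorphic provided that $Z_2$ solves a matrix equation of the form $\db_\tau Z_2=O(|\tau|^{-2})Z_2$. We have
\[
\sup_\tau\int_{|\tau'|>\rho_0}|\tau'|^{-2}|\tau-\tau'|^{-1}\,d^2\tau'=O(1/\rho_0).
\]
So for large $\rho_0$ the Neumann series for the Cauchy transform gives a solution with $\|Z_2-1\|\le1/2$. \eop

In particular $r\le P$. We treat the cases $r<P$ and $r=P$ separately.

\medskip
{\bf 4.2. The case $r<P$.}

\st{Lemma 9.}{If $r<P$, then $\eta>2$.}

\pf Put $\psi_1(\kappa,t)=\psi(\kappa,\bar\kappa+t)$ and $\psi_2(\kappa,t)=\psi(\kappa+\bar t,\bar\kappa)$. Let $I_j(\rho)$ be the mean value of $\psi_j$ over $\kappa\in K'$ and $|t|=\rho$. By subharmonicity, $I_j(\rho)\ge I_1(0)=I_2(0)>-\infty$.

For $t$ outside a discrete set, $u$ has no zeros on the plane $\zeta=\bar\kappa+t$. It then spans a line bundle over $\C/\Gamma'$. Up to sign, the Chern number of this bundle is the integer
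\[
c=\frac1\pi\int_{K'}(\psi_{\kappa\bar\kappa}-\psi_{\zeta\bar\zeta})(\kappa,\bar\kappa+t)\,d^2\kappa .
\]
It does not depend on $t$, since the complement of a discrete set is connected. Apply Jensen's formula in $t$ to $\psi_1$ and $\psi_2$. Average over $\kappa$, using the periodicity of $\psi_{\kappa\bar\kappa}$. This gives
\[
I_2(\rho)-I_1(\rho)=\frac2\pi\int_{|t|<\rho}cP\log\frac\rho{|t|}\,d^2t=cP\rho^2. \tag{4.3}
\]

We shall use the following observation twice. Let $h(\kappa,t)$ be locally integrable for $|t|>\rho_0$. Suppose that for almost every $\kappa$ it differs from a subharmonic function of $t$ by at most a fixed constant. Then its mean value over $\kappa\in K'$ and $|t|=\rho$ is at least $-C\log\rho$ for large $\rho$. Indeed, circular means of a subharmonic function are convex in $\log\rho$, and we may extrapolate from two radii at which $h$ is integrable.

Define $p(t),q(\tau)\in\bigwedge^r\mathcal N_\kappa$ by
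\[
p(t)=\bigl(\textstyle\bigwedge^r\pi_\kappa\bigr)u(\kappa,\bar\kappa+t),\qquad u(\kappa+\tau,\bar\kappa)=\bigl(\textstyle\bigwedge^r\Psi(\tau)\bigr)q(\tau).
\]
Both are holomorphic, and for almost every $\kappa$ they have no zeros in the region $|t|,|\tau|>\rho_0$. Put $\theta=|t|^2-4W_0\log|t|$. By Lemma 8,
\[
\psi_1=\log\|p(t)\|^2+O(1),\qquad \psi_2=\log\|q(\bar t)\|^2+r\theta+O(1).
\]
The observation, applied to $\psi_2-r\theta$, gives
\[
I_2(\rho)\ge r\rho^2-C\log\rho. \tag{4.4}
\]

The matrix $\widetilde{\mathcal M}(t)=\Psi(\bar t)^*W|_{\mathcal N_\kappa}$ is holomorphic in $t$. For almost every $\kappa$ its generic rank is $P-r$. At generic $t$, the vector $p(t)$ spans $\bigwedge^r\ker\widetilde{\mathcal M}$ and $q(\bar t)$ spans $\bigwedge^r\ker\widetilde{\mathcal M}^*$. So the signed minors of order $P-r$ form the rank one matrix $\delta(t)\,p(t)q(\bar t)^*$, where $\delta\not\equiv0$ is a scalar holomorphic function. Taking Hilbert--Schmidt norms, we get
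\[
\log\bigl\|\textstyle\bigwedge^{P-r}\mathcal M\bigr\|^2+P\theta-\psi_1-\psi_2=\log|\delta|^2+O(1).
\]
The squared norm on the left is real analytic in $(\kappa,t)$ and not identically zero. Its logarithm is therefore locally integrable, and the observation applies. Since $P-r\ge1$, Lemma 8(b) gives
\[
I_1(\rho)+I_2(\rho)\le P\rho^2-n\log\rho+C_n\qquad\text{for every }n\text{ and large }\rho. \tag{4.5}
\]
By (4.3), the left side is at least $|c|P\rho^2-C$. Hence $c=0$ and $I_1=I_2$. Now (4.4) and (4.5) give $2r<P$.

It remains to show that $Q$ divides $r$, which is the relation of [13] for $c=0$. Fix a generic $t$. Multiplication by $e^{\kappa\bar z-\zeta z}$ turns $\ker L(\kappa,\zeta)$ into the space of solutions of $L\Phi=0$ on which $T_{QE^1}$ and $T_{E^2}$ act by certain scalars $m_1$ and $m_2$. As $\kappa$ runs over $\C/\Gamma'$, the pair $(m_1,m_2)$ runs once over a product of two circles. Since $c=0$, our line bundle has a nonvanishing continuous section $\mathfrak u(m_1,m_2)$.

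The operator $T_{E^1}$ preserves $m_1$ and multiplies $m_2$ by a $Q$-th root of unity $\omega$. So
\[
\bigl(\textstyle\bigwedge^rT_{E^1}\bigr)\mathfrak u(m_1,m_2)=\vartheta(m_1,m_2)\,\mathfrak u(m_1,\omega m_2)
\]
with $\vartheta$ continuous and nonvanishing. Iterating $Q$ times gives $\prod_{j=0}^{Q-1}\vartheta(m_1,\omega^jm_2)=m_1^r$. All factors have the same winding number in $m_1$, so $Q$ divides $r$. Thus $P>2r\ge2Q$. \eop

{\bf 4.3. The case $r=P$.}

\st{Lemma 10.}{If $r=P$ and $W\not\equiv0$, then $-PW_0$ is an integer and $-PW_0\ge P$.}

\pf For $|t|>\rho_0$, the kernel of $L(\kappa,\bar\kappa+t)$ has dimension exactly $P$. These kernels form a holomorphic bundle, so $u$ has no zeros there: its zero set would be both discrete and a divisor. Let $\mathcal S(t)$ be the inverse of the restriction of $\pi_\kappa$ to the kernel. Let $u_0(\kappa)$ be the exterior product of the vectors $e^{-\kappa A^*}f_j$, where $(f_j)$ is an orthonormal basis of $\ker A$. Then $u_0$ spans $\bigwedge^P\mathcal N_\kappa$, and $\|u_0\|^2=e^{P|\kappa|^2}$. The function
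\[
\delta(\kappa,t)=e^{-P|\kappa|^2}\bigl(u_0(\kappa),u(\kappa,\bar\kappa+t)\bigr)
\]
is entire in $t$. For $|t|>\rho_0$ it has no zeros, and $u=\delta\,(\bigwedge^P\mathcal S)u_0$. Let $n$ be the number of its zeros in $t$; this is independent of $\kappa$. Let $\varsigma(\kappa)$ be their sum, a smooth $\Gamma'$-periodic function.

The operator $\db_\kappa-\partial_t$ annihilates $u(\kappa,\bar\kappa+t)$. Differentiating the definition of $\delta$ and using (4.1), we obtain
\[
\frac{\db_\kappa\delta-\partial_t\delta}{\delta}=-\tr(\pi_\kappa A_\kappa\mathcal S)=t^{-1}\tr(\pi_\kappa W)+O(|t|^{-2}).
\]
Integration over a large circle in $t$ gives $-\db_\kappa\varsigma-n=\tr(\pi_\kappa W)$. The right side equals $\tr(\pi_0W(\cdot-\kappa))$, whose mean value in $\kappa$ is $PW_0$. Hence $-PW_0=n$.

Now choose $\kappa$ so that $u(\kappa,\cdot)$ has no zeros. Then $u$ defines a holomorphic subbundle of rank $P$ over the whole $t$-plane. In a local frame $\Phi(t)$ of this subbundle, $\mathcal S=\Phi(\pi_\kappa\Phi)^{-1}$, and $\det\pi_\kappa\Phi$ has the same zeros as $\delta$. So $\mathcal S$ is meromorphic on $\C$. By the Smith normal form, its residue at a zero of $\delta$ of order $j$ has rank at most $j$.

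By (4.1), the sum of the residues is $-R_\kappa W|_{\mathcal N_\kappa}$. This map has rank $P$, because $W\not\equiv0$ and nonzero elements of $\mathcal N_\kappa$ have isolated zeros. Therefore $n\ge P$. \eop

If $\eta\le2$, then $r=P$ by Lemma 9. For nonconstant $V$ with $V_0=0$, Lemma 10 and (1.1) give $\lambda=B+2Bn/P$ with an integer $n\ge P$. Theorem 4 is proved.

\section{The proof of Theorem 5}

Replace $\Lambda$ by the finer lattice with basis $E^1/N$, $E^2$. We may then assume that $\eta<1$ and $N=1$. Put $\beta=1+1/\eta$. The Moser--Trudinger inequality on the torus [14] states that
\[
\log\int_Ke^v\le\frac1{16\pi}\int_K|\nabla v|^2+C
\]
for periodic $v\in H^1_{\rm loc}$ with zero mean value. Since $4\pi(1+\eta)<8\pi$, the functional
\[
\frac12\int_K|\nabla v|^2-4\pi(1+\eta)\log\int_K\Theta e^v
\]
attains its minimum on such functions. The minimizer is smooth. After adding a constant, it solves $\partial\db v=\beta-\Theta e^v$. The function $W=-\Theta e^v\in C^\infty_\Lambda$ is nonconstant, and $W_0=-\beta$. By (1.1), it suffices to show that $\ker L\neq0$.

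Let $F$ be an entire function with $\int|F|^2e^{-\beta|z|^2}<\infty$. Put
\[
n_F=(\beta\bar z-\partial v)F-F',\qquad \varphi=n_F/\sigma .
\]
Off $\Lambda$ we have
\[
\db\varphi=\bar\sigma e^{v-|z|^2/\eta}F,\qquad D\db\varphi=\bar\sigma e^{v-|z|^2/\eta}n_F=-W\varphi. \tag{5.1}
\]
The Weyl translates $F_\gamma=e^{-\beta\bar\gamma z-\beta|\gamma|^2/2}F(\cdot+\gamma)$, $\gamma\in\Lambda$, satisfy
\[
n_{F_\gamma}=e^{-\beta\bar\gamma z-\beta|\gamma|^2/2}n_F(\cdot+\gamma).
\]
So $n_F$ vanishes on $\Lambda$ exactly when $F$ is orthogonal, in the Fock space, to the Weyl translates over $\Lambda$ of one fixed vector. The density theorem for lattice Gabor systems (see [15]) says that such a system is incomplete when $v(K)>\pi/\beta$. This condition holds because $\beta\eta>1$. Hence there is $F\ne0$ with $n_F|_\Lambda=0$.

For this $F$, the function $\varphi$ is locally bounded. By the first equation in (5.1), it extends smoothly across $\Lambda$ and is not zero. The function $\Phi=e^{-|z|^2/2}\varphi$ satisfies $L\Phi=0$ and $|\Phi|=|n_F|e^{-\beta|z|^2/2}\Theta^{-1/2}$. Since $n_{F_\gamma}(0)=0$, Cauchy's estimates bound $|\Phi|$ on the cell centered at $\gamma$ by a constant times the $L^2$ norm of $F_\gamma$ on a fixed disc. The squares of these norms are summable over $\gamma$. Thus $\Phi\in L^2(\R^2)$, and Theorem 5 is proved.

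\end{document}
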